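\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection-\Alph{subsection}}
\newtheorem{thm}{Theorem}[section]
\renewcommand{\thethm}{\arabic{section}.\arabic{thm}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\br}{\bm{\rho}}
\newcommand{\bPhi}{\bm{\Phi}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\ics}{i^{\rm cs}}
\newcommand{\irs}{i^{\rm RS}}
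\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Poi}{Poi}

\title{\bf A Short Proof of the Replica Formula\\ in Random Linear Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signal with i.i.d.\ sections is observed through a Gaussian matrix in Gaussian noise. We give a short proof that the mutual information per section converges to the replica symmetric formula. The upper bound follows from the maximum entropy property of the Gaussian law. For the lower bound we let the system grow, and we bound the effects of a new section, a new measurement and the change of normalization in terms of one random variable, the mean square residual of the Bayes estimator. The three contributions add up to the replica potential evaluated at this variable, whatever its value. The proof therefore needs no concentration of the free energy, no perturbation of the model, no adaptive path and no analysis of an algorithm. It covers sections of any fixed dimension and all priors with a finite second moment, with no condition on the stationary points of the potential.
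\end{abstract}

Compressed sensing, code division multiple access (CDMA) and sparse superposition codes all raise the same question: how much information do noisy random projections carry about a signal? The replica method answers with the minimum of an explicit function of one variable \cite{Tanaka,GuoVerdu}. Barbier, Dia, Macris and Krzakala \cite{BDMK}, and independently Reeves and Pfister \cite{RP}, proved this prediction under restrictions on the phase transitions of the model. The adaptive interpolation method \cite{BM,BKMMZ} later removed these restrictions.

This paper gives a more elementary proof. Its core consists of two entropy inequalities that hold for an \emph{arbitrary} input observed in Gaussian noise. Since they make no assumption on the input, they apply at every noise level, and phase transitions need no separate treatment.

Sec.~\ref{sec:I} describes the model, earlier work, the classical facts that we use and the results. Sec.~\ref{sec:II} states the two inequalities and deduces the lower bound from them. Sec.~\ref{sec:III} proves the upper bound, the lemmas and the corollaries.

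\section{Setting, results and related works}\label{sec:I}

\subsection{Linear estimation and the replica formula}

The signal $\bS=(\bS_1,\dots,\bS_L)\in\RR^N$, $N=LB$, has $L$ independent sections with a common law $P_0$ on $\RR^B$. Put $v:=\EE\|\bS_1\|^2$. As in \cite{BDMK}, we call $P_0$ \emph{discrete} if its support is finite, and we write $K$ for the number of atoms. The prior is discrete everywhere except in corollary~\ref{cor:general}. One observes
\begin{equation}\label{eq:model}
\bPhi\bS+\sqrt{\Delta}\,\bZ\in\RR^M,
\end{equation}
where $\Delta>0$, the known matrix $\bPhi$ has i.i.d.\ $\mathcal N(0,1/L)$ entries, $\bZ$ is standard Gaussian, and $\bPhi,\bS,\bZ$ are independent. We let $L\to\infty$ with $B$ fixed and $M/N\to\alpha\in(0,\infty)$, and we set $\beta:=\alpha B=\lim M/L$. The mutual information (MI) per section and the measurement minimum mean square error (MMSE) are
\[
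\ics:=\frac1L I(\bS;\bPhi\bS+\sqrt\Delta\,\bZ\mid\bPhi),\qquad
{\rm ymmse}:=\frac1M\EE\|\bPhi(\bS-\widehat\bS)\|^2,
\]
with $\widehat\bS$ the posterior mean of $\bS$. Let $i_0(\lambda):=I(\bS_1;\sqrt\lambda\,\bS_1+\bW)$, where $\bW$ is an independent standard Gaussian vector. The \emph{replica symmetric (RS) potential} is
\begin{equation}\label{eq:RS}
\irs(E;\Delta):=i_0\Big(\frac{\beta}{\Delta+E}\Big)+\psi(E;\Delta),\qquad
\psi(E;\Delta):=\frac\beta2\Big[\ln\Big(1+\frac E\Delta\Big)-\frac{E}{\Delta+E}\Big].
\end{equation}
The RS formula asserts that $\ics$ converges to the minimum of \eqref{eq:RS} over $E\in[0,v]$.

\subsection{Relation to previous works}

For binary CDMA, Montanari and Tse \cite{MT} established the formula in a regime without a first order transition, and Korada and Macris \cite{KM} obtained the upper bound by Guerra's interpolation. The proof of \cite{BDMK}, detailed in \cite{BMDK}, combines interpolation with state evolution, spatial coupling and analytic continuation. It gives the formula for $B=1$ and discrete priors whose potential has at most three stationary points. The proof of \cite{RP} analyzes the increments of the MI in the number of measurements and a fixed point equation for the MMSE, under a single-crossing condition.

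The simplest earlier proofs that we know use adaptive interpolation \cite{BM,BKMMZ}; a compact account is \cite{BMMK}. They have four parts. One differentiates the free energy of an interpolating model. One proves that this free energy concentrates. From this one deduces that the overlap concentrates, on average over a small perturbation. Finally one constructs a path that follows the mean overlap, and checks that it is regular enough in the perturbation for the averaging to remain valid. The last three parts are absent here. Our only estimate of fluctuations is lemma~\ref{lem:hess}, which takes a few lines of integration by parts. Since the condition on stationary points was already removed in \cite{BM,BKMMZ}, our contribution is the proof and not the formula.

Several ideas are borrowed. The upper bound trades measurements for a denoising channel, as in \cite{KM,BDMK}. We do this with a Poisson number of measurements, a device from diluted spin glasses \cite{FL}, and with the Gaussian bound on one increment of the MI, which is the starting point of \cite{RP}. The lower bound is an instance of the Aizenman--Sims--Starr scheme \cite{ASS}. It was brought to inference in \cite{LM,CKPZ}, where the increment of a perturbed system is likewise bounded by the extremum of the RS functional. A comparison of cavity measures in total variation appears in \cite{MRS}, with overlap concentration as an input. Lemma~\ref{lem:hess} rests on Bochner's formula, used as in the study of Fisher information along the heat flow \cite{Villani}. The scale that it expresses, a width $m^{-1/2}$ for a jump of the MMSE in dimension $m$, was found by a change of measure in \cite{Dytso}. What we believe to be new is the pair of lemmas~\ref{lem:row} and \ref{lem:col}, and their use to obtain the lower bound.

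\subsection{Classical tools and a change of variable}\label{sec:tools}

We write $H$ for entropy, $h$ for differential entropy and $h_0:=\frac12\ln(2\pi e)$. Besides the chain rule and data processing, the proof of the formula uses three facts.

\emph{The I-MMSE relation} \cite{GSV}. If $\EE\|\bX\|^2<\infty$ and $\bW$ is an independent standard Gaussian vector, then $\lambda\mapsto I(\bX;\sqrt\lambda\,\bX+\bW)$ is concave on $[0,\infty)$, with derivative $\frac12\EE\|\bX-\EE[\bX\mid\sqrt\lambda\,\bX+\bW]\|^2$. In particular $0\le 2i_0'\le v$.

\emph{The Stam and maximum entropy inequalities} \cite{Stam,CT}. If a real random variable $T$ has finite variance and density $g$, then
\begin{equation}\label{eq:stam}
-\tfrac12\ln\EE\big[(\ln g)'(T)^2\big]\;\le\; h(T)-h_0\;\le\;\tfrac12\ln{\rm Var}(T).
\end{equation}
For the left inequality, which is Stam's, we assume that $g$ is smooth and positive and that the expectation is finite.

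\emph{Pinsker's inequality} \cite{CT}. Two laws at Kullback--Leibler (KL) divergence $d$ are at total variation distance at most $\sqrt{d/2}$.

We also need the potential in the variable $r=\Delta/(\Delta+E)$, the multiuser efficiency of \cite{GuoVerdu}. For $r,b>0$ define
\begin{equation}\label{eq:U}
U(r;b):=i_0\Big(\frac{br}{\Delta}\Big)+\frac b2\,(r-1-\ln r),\qquad U_*(b):=\inf_{r>0}U(r;b).
\end{equation}
As an infimum of nonnegative concave functions of $b$, the function $U_*$ is concave, hence continuous on $(0,\infty)$. For $E>-\Delta$ we have $\irs(E;\Delta)=U(\Delta/(\Delta+E);\beta)$ and
\begin{equation}\label{eq:dE}
\partial_E\irs(E;\Delta)=\frac{\beta}{2(\Delta+E)^2}\Big[E-2i_0'\Big(\frac\beta{\Delta+E}\Big)\Big].
\end{equation}
This derivative is negative for $E<0$ and positive for $E>v$. Therefore
\begin{equation}\label{eq:Umin}
U_*(\beta)=\min_{E>-\Delta}\irs(E;\Delta)=\min_{E\in[0,v]}\irs(E;\Delta).
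\end{equation}

\subsection{Results: mutual information and measurement MMSE}

\begin{thm}[Upper bound]\label{th:upper}
For every $B\ge1$, every discrete prior and all $\alpha,\Delta>0$,
\[
\limsup_{L\to\infty}\ics\le\min_{E\in[0,v]}\irs(E;\Delta).
\]
\end{thm}

\begin{thm}[RS formula]\label{th:main}
For every $B\ge1$, every discrete prior and all $\alpha,\Delta>0$,
\[
\lim_{L\to\infty}\ics=\min_{E\in[0,v]}\irs(E;\Delta).
\]
\end{thm}

The main theorem of \cite{BDMK} is the special case in which $B=1$ and the potential has at most three stationary points. Two consequences follow by short arguments.

\begin{corollary}[Measurement MMSE]\label{cor:mmse}
If $\irs(\,\cdot\,;\Delta)$ has a unique minimizer $\widetilde E$ in $[0,v]$, then ${\rm ymmse}\to\widetilde E/(1+\widetilde E/\Delta)$ as $L\to\infty$.
\end{corollary}

\begin{corollary}[General priors]\label{cor:general}
Theorem~\ref{th:main} holds for every prior on $\RR^B$ with $v<\infty$.
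\end{corollary}

\section{Proof strategy}\label{sec:II}

\subsection{A three-parameter family}

We let the number of sections $n$, the number of measurements $m$ and the normalization $t>0$ vary separately. Let $\bS$ have $n$ sections, let $\bG$ be an $m\times nB$ standard Gaussian matrix, and set
\[
\bV:=\frac{\bG\bS}{\sqrt{t\Delta}},\qquad \bY:=\bV+\bZ,\qquad F(n,m,t):=I(\bS;\bY\mid\bG).
\]
Then $L\ics=F(L,M,L)$, and $F=0$ if $n=0$ or $m=0$. Our order parameter is the \emph{mean square residual}
\[
Q:=\frac{\|\br\|^2}{m},\qquad \br:=\bY-\EE[\bV\mid\bY,\bG]=\EE[\bZ\mid\bY,\bG].
\]
It is a random variable, and we never need to know whether it concentrates.

There is an exact formula for the variation of $F$ in each parameter. First add a section $\bX\sim P_0$, with its $m\times B$ standard Gaussian block $\bA$. Conditioning on $\bX$ brings back the system with $n$ sections, so the chain rule gives
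\begin{equation}\label{eq:dn}
F(n+1,m,t)-F(n,m,t)=I\Big(\bX;\bY+\frac{\bA\bX}{\sqrt{t\Delta}}\,\Big|\,\bA,\bG\Big)\in[0,\ln K].
\end{equation}
Next let $\bY_{\setminus\mu}$ be $\bY$ without its coordinate $\mu$. The rows are exchangeable, so for every $\mu\le m$,
\begin{equation}\label{eq:dm}
F(n,m,t)-F(n,m-1,t)=I(\bS;Y_\mu\mid\bY_{\setminus\mu},\bG)=h(Y_\mu\mid\bY_{\setminus\mu},\bG)-h_0\ge0.
\end{equation}
Finally, the I-MMSE relation and the identity $\bV-\EE[\bV\mid\bY,\bG]=\br-\bZ$ give
\begin{equation}\label{eq:dt}
\partial_tF(n,m,t)=-\frac1{2t}\EE\|\bZ-\br\|^2=\frac m{2t}\,(\EE Q-1)\in\Big[-\frac m{2t},0\Big].
\end{equation}

To differentiate in $n$ and $m$ we make them Poisson. If $\sm\sim\Poi(ct)$ and $f$ grows at most polynomially, then
\begin{equation}\label{eq:poi}
\frac d{dt}\EE f(\sm)=c\,\EE[f(\sm+1)-f(\sm)]=\EE\Big[\frac\sm t\big(f(\sm)-f(\sm-1)\big)\Big].
\end{equation}
This randomization does not affect the limit. Indeed, when $n=t=L$ we have ${\rm Var}(Y_\mu)=1+v/\Delta$, so \eqref{eq:dm} is at most $v/(2\Delta)$ by \eqref{eq:stam}. Together with \eqref{eq:dn}, this yields
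\begin{equation}\label{eq:depoi}
|F(n,m,L)-L\ics|\le|n-L|\ln K+\frac v{2\Delta}|m-M|.
\end{equation}
Both terms on the right have mean $o(L)$ when $n$ and $m$ are Poisson with means $L$ and $\beta L$.

\subsection{Inequalities for an arbitrary input}\label{sec:lemmas}

In the next three lemmas, $\bV$ is \emph{any} random vector in $\RR^m$ with finite support, and $\bY=\bV+\bZ$ with $\bZ$ an independent standard Gaussian vector. We put $\br(\by):=\EE[\bZ\mid\bY=\by]$ and $Q(\by):=\|\br(\by)\|^2/m$. Inside expectations these functions are evaluated at $\bY$. None of the error terms depends on the law of $\bV$, so the lemmas apply to the family above conditionally on $\bG$.

The first lemma bounds the Frobenius norm of the Jacobian matrix $\nabla\br$. It serves only to prove the other two.

\begin{lemma}[Regularity of the residual]\label{lem:hess}
$\EE\|\nabla\br\|_{\rm F}^2\le4m^{3/2}$.
\end{lemma}

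The second says that a measurement brings at least $-\frac12\ln Q$ nats, on average and up to a small error.

\begin{lemma}[One measurement]\label{lem:row}
With $\varepsilon:=m^{-1/8}$,
\[
\frac1m\sum_{\mu=1}^m h(Y_\mu\mid\bY_{\setminus\mu})-h_0\ge-\frac12\EE\ln(Q+\varepsilon)-2\varepsilon.
\]
\end{lemma}

The third says that, for a new section, the interference $\bY$ is no worse than Gaussian noise of variance $1/Q$.

\begin{lemma}[One section]\label{lem:col}
Let $\bX\sim P_0$ and let $\bA$ be an $m\times B$ standard Gaussian matrix, with $\bX,\bA,\bV,\bZ$ independent. For $0\le\kappa\le\kappa_0$,
\[
I\big(\bX;\bY+\sqrt{\kappa/m}\,\bA\bX\mid\bA\big)\ge\EE\, i_0(\kappa Q)-o_m(1),
\]
where $o_m(1)$ depends only on $m,\kappa_0,P_0$ and tends to $0$ as $m\to\infty$.
\end{lemma}

\subsection{The integration argument}

We now prove $\liminf\ics\ge U_*(\beta)$. By \eqref{eq:Umin} and theorem~\ref{th:upper}, this gives theorem~\ref{th:main}.

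Let $\sn\sim\Poi(t)$ and $\sm\sim\Poi(\beta t)$ be independent, and put $\mathcal F(t):=\EE F(\sn,\sm,t)$. The bounds $0\le F\le n\ln K$ and \eqref{eq:dt} allow us to differentiate this series term by term. By \eqref{eq:poi}, $\mathcal F'(t)=\EE D(\sn,\sm,t)$, where $D(n,0,t):=0$ and, for $m\ge1$,
\[
D(n,m,t):=\big[F(n+1,m,t)-F(n,m,t)\big]+\frac mt\big[F(n,m,t)-F(n,m-1,t)\big]+\partial_tF(n,m,t).
\]
Write $b:=m/t$ and suppose that $b\le2\beta$. Apply lemma~\ref{lem:col} with $\kappa=b/\Delta$ to \eqref{eq:dn}, apply lemma~\ref{lem:row} to the average of \eqref{eq:dm} over $\mu$, and use \eqref{eq:dt}. All three involve the same variable $Q$, that of the system $(n,m,t)$. Hence
\begin{align}
D(n,m,t)&\ge\EE\Big[i_0\Big(\frac{bQ}\Delta\Big)-\frac b2\ln(Q+\varepsilon)+\frac b2(Q-1)\Big]-o_m(1)\nonumber\\
&\ge\EE\,U(Q+\varepsilon;b)-o_m(1)\;\ge\;U_*(b)-o_m(1),\label{eq:key}
\end{align}
uniformly in $n$ and in $b\le2\beta$. In the second step, replacing $Q$ by $Q+\varepsilon$ in the first and third terms costs at most $b\varepsilon(1+v/\Delta)/2$.

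By Chebyshev's inequality, the event $|\sm/t-\beta|\le t^{-1/4}$ has probability tending to $1$ as $t\to\infty$. On this event, \eqref{eq:key} and the continuity of $U_*$ give $D\ge U_*(\beta)-o(1)$ uniformly. On its complement we use $D\ge-\sm/(2t)$, which follows from \eqref{eq:dn}--\eqref{eq:dt}. Since $\sm/t$ is bounded in mean square, the complement contributes at least $-o(1)$ by the Cauchy--Schwarz inequality. Thus $\liminf_{t\to\infty}\mathcal F'(t)\ge U_*(\beta)$. Integrating in $t$ and using \eqref{eq:depoi}, we conclude that
\[
\liminf_{L\to\infty}\ics=\liminf_{L\to\infty}\frac{\mathcal F(L)}L\ge U_*(\beta).
\]

\section{Proofs}\label{sec:III}

\subsection{Upper bound using maximum entropy: proof of theorem~\ref{th:upper}}

Take $n=t=L$, and add to the $m$ measurements the observation $\sqrt\lambda\,\bS+\bW$, with $\bW$ an independent standard Gaussian vector. Let $J(m,\lambda)$ be the MI between $\bS$ and all these observations, given $\bG$. Let $\widehat\bS$ be the corresponding posterior mean and $E_{m,\lambda}:=\EE\|\bS-\widehat\bS\|^2/L$. Then
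\begin{equation}\label{eq:J}
\partial_\lambda J(m,\lambda)=\frac L2E_{m,\lambda},\qquad
J(m+1,\lambda)-J(m,\lambda)\le\frac12\ln\Big(1+\frac{E_{m,\lambda}}\Delta\Big).
\end{equation}
The equality is the I-MMSE relation, applied conditionally on $(\bY,\bG)$. For the inequality, let $\mathbf g$ be the new row. The increment is the entropy of $Y_{m+1}$ given $\mathbf g$ and the old data, minus $h_0$. It is therefore at most $h(T)-h_0$, where
\[
T:=Y_{m+1}-\frac{\mathbf g\cdot\widehat\bS}{\sqrt{L\Delta}}=\frac{\mathbf g\cdot(\bS-\widehat\bS)}{\sqrt{L\Delta}}+Z_{m+1}.
\]
Since $T$ has variance $1+E_{m,\lambda}/\Delta$, the claim follows from \eqref{eq:stam}.

Fix $E\in[0,v]$. For $\tau\in[0,1]$ let $\sm\sim\Poi(\tau\beta L)$, $\lambda:=(1-\tau)\beta/(\Delta+E)$ and $\mathcal J(\tau):=\EE J(\sm,\lambda)$. Both $J$ and $\partial_\lambda J$ are bounded, so \eqref{eq:poi} and \eqref{eq:J} give
\[
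\mathcal J'(\tau)\le\frac{\beta L}2\,\EE\Big[\ln\Big(1+\frac{E_{\sm,\lambda}}\Delta\Big)-\frac{E_{\sm,\lambda}}{\Delta+E}\Big]\le L\,\psi(E;\Delta).
\]
The last step holds because the concave function $x\mapsto\ln(1+x/\Delta)-x/(\Delta+E)$ is largest at $x=E$. Now $\mathcal J(0)=L\,i_0(\beta/(\Delta+E))$, while $\mathcal J(1)=L\ics+o(L)$ by \eqref{eq:depoi}. Hence $\ics\le\irs(E;\Delta)+o(1)$. \qed

\subsection{Regularity of the residual: proof of lemma~\ref{lem:hess}}

The density $p$ of $\bY$ is a finite mixture of translated standard Gaussian densities. Write $\nabla^2$ for the Laplacian. Differentiating the mixture gives
\begin{gather}
\br=-\nabla\ln p,\qquad \nabla\br=\mathbf I_m-{\rm Cov}(\bZ\mid\bY=\by),\label{eq:tweedie}\\
\xi:=\frac{\nabla^2p}p=\|\br\|^2-\dv\br=\EE\big[\|\bZ\|^2-m\mid\bY=\by\big].\label{eq:xi}
\end{gather}
The function $\by-\br(\by)=\EE[\bV\mid\bY=\by]$ is bounded. So is each of its derivatives, which are posterior cumulants of $\bV$. As $p$ has Gaussian tails, we may integrate by parts without boundary terms. For $f=\|\br\|^2$ and for $f=\dv\br$, this gives
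\[
\EE[\br\cdot\nabla f]=\EE[\nabla^2f]=\EE[\xi f].
\]
Because $\br$ is a gradient, it satisfies Bochner's formula $\frac12\nabla^2\|\br\|^2=\|\nabla\br\|_{\rm F}^2+\br\cdot\nabla\dv\br$. Taking expectations, we get
\[
\EE\|\nabla\br\|_{\rm F}^2=\EE\Big[\xi\Big(\frac12\|\br\|^2-\dv\br\Big)\Big]=\EE[\xi^2]-\frac12\EE\big[\xi\|\br\|^2\big].
\]
By \eqref{eq:xi} and Jensen's inequality, $\EE[\xi^2]\le{\rm Var}(\|\bZ\|^2)=2m$. Likewise $\EE\|\br\|^4\le\EE\|\bZ\|^4\le3m^2$. The right side is thus at most $2m+\frac12\sqrt6\,m^{3/2}\le4m^{3/2}$. \qed

\subsection{One measurement: proof of lemma~\ref{lem:row}}

We apply Stam's inequality after rescaling the coordinate $y_\mu$ according to the local value of $Q$. Let $f:=(Q+\varepsilon)^{-1/2}$, a smooth function on $\RR^m$. Then $\|f\br\|\le\sqrt m$ and $\nabla f=-f^3(\nabla\br)\br/m$, so $\|\nabla f\|\le\|\nabla\br\|_{\rm F}/(\varepsilon\sqrt m)$. Lemma~\ref{lem:hess} and the triangle inequality give
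\begin{equation}\label{eq:weighted}
\Big(\frac1m\EE\|\nabla f-f\br\|^2\Big)^{1/2}\le1+\frac{2m^{3/4}}{\varepsilon m}=1+2\varepsilon.
\end{equation}

Fix $\mu$ and condition on $\bY_{\setminus\mu}=\by_{\setminus\mu}$. Let $\pi$ be the conditional density of $Y_\mu$, so that $(\ln\pi)'=-\rho_\mu$ by \eqref{eq:tweedie}. Regard $f$ as a function of $y_\mu$ alone, and put $\theta(y):=\int_0^y dx/f(x)$. This is a smooth increasing bijection of $\RR$ of at most quadratic growth. The variable $T:=\theta(Y_\mu)$ therefore has finite variance, and its density $g$ satisfies $g\circ\theta=\pi f$. It follows that
\[
h(T)=h(\pi)-\EE_\pi\ln f,\qquad (\ln g)'\circ\theta=\partial_\mu f-f\rho_\mu.
\]
The last function is bounded, so \eqref{eq:stam} applies and yields
\[
h(\pi)-h_0\ge\EE_\pi\ln f-\frac12\ln\EE_\pi\big[(\partial_\mu f-f\rho_\mu)^2\big].
\]
Average over $\by_{\setminus\mu}$ and over $\mu$. By the convexity of $-\ln$,
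\[
\frac1m\sum_{\mu=1}^mh(Y_\mu\mid\bY_{\setminus\mu})-h_0\ge\EE\ln f-\frac12\ln\Big(\frac1m\EE\|\nabla f-f\br\|^2\Big).
\]
By \eqref{eq:weighted}, the right side is at least $-\frac12\EE\ln(Q+\varepsilon)-2\varepsilon$. \qed

\subsection{One section: proof of lemma~\ref{lem:col}}

We correlate the new columns with the residual and show that the result is close to a denoising channel. Put $\delta:=\sqrt{\kappa/m}$ and $\bY':=\bY+\delta\bA\bX$. Let $\bu(\by):=\br(\by)/\|\br(\by)\|$, or a fixed unit vector if $\br(\by)=0$. Write $\bu$ for $\bu(\bY)$ and set $\bW:=\bA^\intercal\bu$. Given $(\bX,\bV,\bZ)$ the vector $\bW$ is standard Gaussian in $\RR^B$, so it is independent of $(\bX,\bV,\bZ)$. Consider the three observations
\[
O_1:=\big(\bY',\,\bA^\intercal\bu(\bY')\big),\qquad
O_2:=\big(\bY,\,\bW+\delta(\bZ\cdot\bu)\bX\big),\qquad
O_3:=\big(\bY,\,\bW+\delta\|\br\|\bX\big).
\]
By data processing, $I(\bX;\bY'\mid\bA)=I(\bX;\bY',\bA)\ge I(\bX;O_1)$. Since $\bX,\bY,\bW$ are independent and $\delta^2\|\br\|^2=\kappa Q$, we have $I(\bX;O_3)=\EE\,i_0(\kappa Q)$. It remains to compare $O_1$ with $O_3$.

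\medskip\noindent\textbf{From $O_1$ to $O_2$.}
These two observations are obtained by applying the same function to
\[
(\bV,\ \bZ+\delta\bA\bX,\ \bA)\qquad\text{and}\qquad(\bV,\ \bZ,\ \bA+\delta\bZ\bX^\intercal),
\]
respectively. Condition on $(\bX,\bV)$, choose an orthonormal basis of $\RR^B$ whose first axis carries $\bX$, and let $d:=\delta\|\bX\|$. In each triple, the last two entries form an array of $m$ i.i.d.\ centered Gaussian rows in $\RR^{1+B}$. The last $B-1$ coordinates of a row are standard and independent of the first two. The first two have covariance
\[
\mathbf C_1=\begin{pmatrix}1+d^2&d\\ d&1\end{pmatrix}\qquad\text{and}\qquad
\mathbf C_2=\begin{pmatrix}1&d\\ d&1+d^2\end{pmatrix},
\]
respectively. Both determinants equal $1$, so the KL divergence per row is $\frac12{\rm tr}(\mathbf C_2^{-1}\mathbf C_1)-1=d^4/2$. By data processing, the KL divergence between the laws of $(\bX,O_1)$ and $(\bX,O_2)$ is at most $\kappa^2\,\EE\|\bX\|^4/(2m)$.

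\medskip\noindent\textbf{From $O_2$ to $O_3$.}
Given $(\bX,\bV,\bZ)$, these observations differ by a shift of the standard Gaussian vector $\bW$. Given $\bY$, the variable $\bZ\cdot\bu$ has mean $\|\br\|$ and, by \eqref{eq:tweedie}, variance $1-\bu^\intercal(\nabla\br)\bu$. By lemma~\ref{lem:hess}, the KL divergence between the laws of $(\bX,O_2)$ and $(\bX,O_3)$ is therefore at most
\[
\frac{\delta^2v}2\,\EE\big[(\bZ\cdot\bu-\|\br\|)^2\big]\le\frac{\kappa v}{2m}\big(1+2m^{3/4}\big).
\]

\medskip\noindent\textbf{Conclusion.}
By Pinsker's inequality, the laws of $(\bX,O_1)$ and $(\bX,O_3)$ are at total variation distance $\eta\le Cm^{-1/8}$, where $C$ depends only on $\kappa_0$ and $P_0$. Couple $(\bX,O_1)$ with a copy $(\bX^*,O_3^*)$ of $(\bX,O_3)$ so that the indicator $\chi$ of their disagreement has mean $\eta$. Since $\bX$ takes $K$ values,
\begin{align*}
H(\bX\mid O_1)&\le H(\chi)+H(\bX\mid O_1,\chi)\\
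&\le H(\chi)+\eta\ln K+(1-\eta)H(\bX^*\mid O_3^*,\chi=0)\\
&\le H(\chi)+\eta\ln K+H(\bX\mid O_3).
\end{align*}
Hence $I(\bX;O_1)\ge I(\bX;O_3)-H(\chi)-\eta\ln K$, and the last two terms tend to $0$ with $\eta$. \qed

\medskip
This completes the proof of theorem~\ref{th:main}.

\subsection{Proofs of the corollaries}

\noindent\textbf{Corollary~\ref{cor:mmse}.}
Let $\gamma:=1/\Delta$. By the I-MMSE relation, $\ics$ is concave in $\gamma$, with derivative $\frac M{2L}{\rm ymmse}$. Its limit is the minimum over the compact set $[0,v]$ of a function that is $C^1$ in $(E,\gamma)$. By the envelope theorem \cite{Danskin}, such a minimum is differentiable wherever the minimizer is unique, and its derivative is the partial derivative at the minimizer. Here this derivative is
\[
\frac\beta2\bigg[\frac{\widetilde E}{1+\gamma\widetilde E}+\frac{2i_0'\big(\beta/(\Delta+\widetilde E)\big)-\widetilde E}{(1+\gamma\widetilde E)^2}\bigg].
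\]
By \eqref{eq:Umin}, $\widetilde E$ is a zero of \eqref{eq:dE}, so the second term vanishes. The claim follows because the derivatives of a convergent sequence of concave functions converge wherever the limit is differentiable. \qed

\medskip\noindent\textbf{Corollary~\ref{cor:general}.}
Let $\bX,\bX'$ be square integrable random vectors, jointly independent of $\bZ$, and let $0<s<1$. Write $\bZ=\sqrt{1-s}\,\bZ_1+\sqrt s\,\bZ_2$ with independent standard Gaussian vectors. Then $\bX+\bZ$ is the sum of the outputs $\bX'+\sqrt{1-s}\,\bZ_1$ and $\bX-\bX'+\sqrt s\,\bZ_2$ of two channels with independent noises. So $I(\bX;\bX+\bZ)$ is at most the sum of their MIs. Bounding each of these by concavity in the signal-to-noise ratio gives
\begin{equation}\label{eq:approx}
I(\bX;\bX+\bZ)\le\frac{I(\bX';\bX'+\bZ)}{1-s}+\frac{\EE\|\bX-\bX'\|^2}{2s}.
\end{equation}
Quantize each section to finitely many values, with $\EE\|\bS_1-\bS_1'\|^2\le s^2$. Apply \eqref{eq:approx} in both directions to $\bPhi\bS/\sqrt\Delta$ and $\bPhi\bS'/\sqrt\Delta$, given $\bPhi$. The value of $\ics$ for either prior is then at most $(1-s)^{-1}$ times its value for the other, plus $O(s)$ uniformly in $L$. Apply it also to $\sqrt\lambda\,\bS_1$ and $\sqrt\lambda\,\bS_1'$ with $\lambda\le\beta/\Delta$. Since $\psi\ge0$, the same comparison holds for $\min_{E\ge0}\irs(E;\Delta)$. The identity \eqref{eq:Umin} used only $v<\infty$, so it holds for both priors. It remains to apply theorem~\ref{th:main} to the quantized prior and let $s\to0$. \qed

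\end{document}
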